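# A short proof that discrete harmonic maps converge to smooth harmonic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaster, Loustau and Monsaingeon proved that discrete harmonic maps with cotangent weights, on iterated midpoint subdivisions of a surface, converge in $L^2$ to the smooth harmonic map into a negatively curved surface. We give a short proof. Centre-of-mass interpolation increases energy by a factor of at most $1+O(r^2)$, where $r$ is the mesh size, so the interpolated maps nearly minimize the Dirichlet energy. One integration by parts then shows that a near-minimizer is close to the harmonic map. The proof also gives a rate, uniform convergence and convergence of energies. In addition, we give a short proof of a stronger form of their convergence theorem for general weights.

## 1. Introduction

### Setting

Let $M$ be a closed connected Riemannian manifold. Let $N$ be a complete manifold of nonpositive sectional curvature, with universal cover $X$. Fix a homotopy class $\mathcal C$ of maps $M\to N$, and represent its maps by equivariant lifts $\widetilde M\to X$. Distances between maps are measured in $X$, so they dominate the distances in $N$. Invariant quantities are integrated or summed over $M$. The energy is $E(u)=\frac12\int_M|du|^2$, with the Hilbert–Schmidt norm. We write $\log_p=\exp_p^{-1}$.

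Let $\mathcal T$ be a geodesic triangulation of $M$ with longest edge length $r$ and positive edge weights $\omega_{xy}$. A *discrete map* is an equivariant map $x\mapsto v_x$ from the lifted vertex set to $X$. It is *discrete harmonic* if it is a critical point of
$$E_{\mathcal T}(v)=\frac12\sum_{\text{edges }xy}\omega_{xy}\,d(v_x,v_y)^2 .$$
On a surface, the *cotangent weight* of an edge is $\frac12(\cot\theta+\cot\theta')$, where $\theta,\theta'$ are the two opposite angles.

The *interpolation* $\hat v$ sends each weighted centre of mass of the vertices $x_i$ of a small simplex to the centre of mass of the points $v_{x_i}$ with the same weights.

### Known results

The paper [GLM] has two main statements. The first is the theorem of its introduction.

**Theorem A [GLM].** *Let $M,N$ be closed Riemannian surfaces of negative Euler characteristic, with $N$ negatively curved, and let $\mathcal C$ have nonzero degree. Let $(\mathcal T_n)$ be obtained by iterated midpoint subdivision, with all angles at most $\pi/2-\delta$ for some $\delta>0$. Let $v_n$ be the discrete harmonic map for the cotangent weights, and $w\in\mathcal C$ the harmonic map. Then $\hat v_n\to w$ in $L^2$.*

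The angle condition is what "bounded away from $\pi/2$", or "strongly acute", means in [GLM, §5.2]. Midpoint subdivision cuts each triangle into four by joining the midpoints of its sides by shortest geodesics. For our proof it suffices that these be shortest in $\widetilde M$. The statement presupposes the existence and uniqueness of $w$ and $v_n$, which are known [ES, H, GLM0]. We never use uniqueness.

The second statement, the "main convergence theorem" of [GLM, §4.2], concerns general weights in dimension $m$. Consider triangulations with $r=r_n\to0$ and uniformly thick simplices. For surfaces, thickness means that the angles are bounded below. Take vertex weights $\mu_x=(1+o(1))\operatorname{vol}(\operatorname{star}x)/(m+1)$. The sequence is *almost asymptotically Laplacian* if the vertices split as $V^0\sqcup V^1\sqcup V^2$, with $\mu(V^k)=O(r^k)$, so that
$$\frac1{\mu_x}\sum_{y\sim x}\omega_{xy}\,L(\log_xy)^j=c_j+O(r^{2-k}),\qquad (c_1,c_2,c_3)=(0,2,0),\tag{1}$$
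uniformly for $j=1,2,3$, vertices $x\in V^k$ and unit covectors $L$ at $x$.

**Theorem B [GLM].** *Let $w\in\mathcal C$ be harmonic and let $(\mathcal T_n)$ be almost asymptotically Laplacian. Suppose that $E_{\mathcal T_n}$ has Hessian at least $\alpha_n>0$ for the metric $\sum_x\mu_x|\cdot|^2$ on discrete maps, and let $v_n$ be its minimizer. Suppose $\alpha_n=\Omega(r^c)$. Then $\hat v_n\to w$ in $L^2$ if $c<1$. The same holds if $c=1$, $m=2$, and the ratios of edge weights are uniformly bounded.*

In [GLM], Theorem A is deduced from the borderline case $c=1$ of Theorem B. This takes three substantial ingredients:

1. the bound $\alpha_n=\Omega(r)$, which comes from the strong convexity theorem of [GLM0];
2. a logarithmic improvement of the comparison between the discrete $L^2$ and $L^\infty$ distances (Appendix B);
3. the verification of the nine conditions (1) for midpoint subdivisions, using curvature expansions and approximate symmetries of vertex stars (§2.4, §5 and Appendix A).

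Uniform convergence is obtained there only under the conjectural bound $\alpha_n=\Omega(1)$. Convergence of $E(\hat v_n)$ requires still stronger assumptions (§§4.3–4.4).

I know of no other proof of Theorem A or B. The finite element estimates of [GHS, vD] concern minimizers of the exact energy $E$ among interpolated maps, rather than minimizers of the graph energy $E_{\mathcal T}$.

### What is new

Our proof of Theorem A uses none of the three ingredients, nor Theorem B, nor the discrete tension field. It applies to arbitrary strongly acute triangulations.

**Theorem 1.** *Let $M,N,\mathcal C,w,\delta$ be as in Theorem A. There are $r_0,C>0$ with the following property. Let $\mathcal T$ be any geodesic triangulation with $r\le r_0$ and all angles at most $\pi/2-\delta$. Let $v$ be discrete harmonic for the cotangent weights, and put $f=d(\hat v,w)$. Then*
$$\int_M\big(f^2+|df|^2\big)\le Cr,\qquad |E(\hat v)-E(w)|+|E_{\mathcal T}(v)-E(w)|\le Cr .$$

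**Corollary 2.** *Theorem A holds. Under its hypotheses, moreover, $\hat v_n\to w$ uniformly, and both $E(\hat v_n)$ and $E_{\mathcal T_n}(v_n)$ tend to $E(w)$.*

For Theorem B, we replace ingredient 2 by a summation by parts. This extends the range on surfaces from $c\le1$ to $c<2$.

**Theorem 3.** *In the setting of Theorem B, with arbitrary $\alpha_n>0$ and $n$ large,*
$$\|d(\hat v_n,w)\|_{L^2}\le C\,(r+r/\alpha_n).$$
*If $m=2$ and the ratios of edge weights are uniformly bounded, then also*
$$\|d(\hat v_n,w)\|_{L^2}\le C\,\big(r+r/\sqrt{\alpha_n}+r^2/\alpha_n\big).$$

**Sources of the ideas.** Deducing an error bound from an energy comparison is the usual finite element strategy; see [GHS] for manifold targets. The cotangent formula is classical [D, PP]. Differentiating the centre-of-mass equation goes back to Karcher [K]; see also [vDGW]. Bartels [B] used acuteness to show that a contraction applied to nodal values does not increase energy. Lemma 5 is a quantitative form of the convexity of energy, in the spirit of [H, KS]. Inequality (10) is a discrete form of the subharmonicity of the distance between harmonic maps [SY].

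The key point is the one-sided bound in Lemma 4(a). It holds for every discrete map, so the uniform Lipschitz estimate sought in [GLM, §4.4] is not needed.

## 2. Preliminaries

Throughout, $r$ is small. Constants are independent of the triangulation and of the discrete map.

### Comparison geometry

We use three textbook facts about a Hadamard manifold $X$; see [BH, J, K].

**(F1)** The map $\log_p:X\to T_pX$ is $1$-Lipschitz.

**(F2)** Let $H_q$ be the Hessian of $\frac12d(\cdot,q)^2$, viewed as a symmetric endomorphism. The vector field $p\mapsto\log_pq$ has covariant derivative $-H_q$. At every point $p$ we have $H_q\ge I$ and $H_q\log_pq=\log_pq$. If the curvature is at most $-1$, then
$$\langle (H_q-I)\xi,\xi\rangle\ge\psi(d(p,q))\,|\xi|^2\quad\text{for }\xi\perp\log_pq,$$
where $\psi(t)=t\coth t-1$ and $\psi(0)=0$.

**(F3)** The distance $d$ is convex on $X\times X$.

By (F3), $E_{\mathcal T}$ is convex, so discrete harmonic maps minimize it.

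The centre of mass of points $q_i$, with weights $\lambda_i\ge0$ of sum $1$, is the minimizer $p$ of $\sum\lambda_id(p,q_i)^2$. It is characterized by $\sum\lambda_i\log_pq_i=0$. It lies in any closed ball containing the $q_i$, because nearest-point projection onto that ball is $1$-Lipschitz.

### Small triangles

Let $M$ be a closed surface other than the sphere. Let $T$ be a triangle of $\mathcal T$, with vertices $x_1,x_2,x_3$, angles $\theta_1,\theta_2,\theta_3$, longest side $h$ and area $|T|$. Its boundary bounds a disc inside a ball of radius $2h$. That disc is $T$, since $M$ is not a sphere.

For $z\in T$, let $\Delta_z\subset T_zM$ be the Euclidean triangle with vertices $e_i=\log_zx_i$. In normal coordinates at $z$, the metric on $T$ is Euclidean up to $O(h^2)$ and the Christoffel symbols are $O(h)$. Each side of $T$ therefore has Euclidean curvature $O(h)$. So it makes an angle $O(h^2)$ with its chord and stays within $O(h^3)$ of it. Hence
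$$\Delta_z\text{ has angles }\theta_i'=\theta_i+O(h^2)\text{ and area }|T|+O(h^4).\tag{2}$$

The $\theta_i'$ sum to $\pi$. So if all $\theta_i\le\pi/2-\delta$, then all $\theta_i\ge\delta$. For now, assume only $\theta_i\ge\delta$. Then all sides are comparable to $h$, and $|T|$ is comparable to $h^2$.

**Barycentric coordinates.** Let $b_i$ be the affine functions on $T_zM$ with $b_i(e_j)=\delta_{ij}$, and put $\lambda_i(z)=b_i(0)$. These functions of $z$ are smooth and uniformly bounded. They satisfy $\sum\lambda_i=1$ and $\sum\lambda_ie_i=0$, which is the centre-of-mass equation for $z$. Since $\nabla e_i=-I+O(h^2)$, differentiating this equation gives
$$P:=\sum_i d\lambda_i\otimes e_i=I+O(h^2).$$

Given $a_1,a_2,a_3$ in a Euclidean space, let $L=\sum db_i\otimes a_i$. This is the linear map with $L(e_i-e_j)=a_i-a_j$. Since $a_i-Le_i$ is independent of $i$ and $\sum d\lambda_i=0$,
$$\sum_i d\lambda_i\otimes a_i=LP.\tag{3}$$

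In particular, $d\lambda_i=db_i\circ P$ is nonzero and is $O(1/h)$. Along a side parametrized at constant speed by $t\in[0,1]$, the coordinates are $1-t$, $t$ and $0$. They therefore match across edges. They are also nonnegative on $T$, since they have no interior minimum.

**The cotangent formula.** Below, $\{i,j,k\}=\{1,2,3\}$. Plane trigonometry gives $\langle db_i,db_j\rangle=-\cot\theta_k'/(2|\Delta_z|)$. Since $\sum db_i=0$,
$$|L|^2=-\sum_{i<j}\langle db_i,db_j\rangle|a_i-a_j|^2=\frac1{2|\Delta_z|}\sum_{i<j}\cot\theta_k'\,|a_i-a_j|^2 .$$
If all $\theta_k\le\pi/2-\delta$, the cotangents lie between two positive constants, and (2) gives
$$\frac12|T|\,|L|^2=\big(1+O(h^2)\big)\,\frac14\sum_{i<j}\cot\theta_k\,|a_i-a_j|^2 .\tag{4}$$

## 3. Two inequalities

Assume the hypotheses of Theorem 1. Rescale $N$ so that its curvature is at most $-1$. This does not change harmonic maps, discrete harmonic maps or interpolation. We write $E_{\mathcal T}(w)$ for the energy of the restriction of $w$ to the vertices.

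**Lemma 4.**

(a) *Every discrete map $v$ satisfies $E(\hat v)\le(1+Cr^2)E_{\mathcal T}(v)$.*

(b) *$E_{\mathcal T}(w)\le E(w)+Cr$.*

*Proof.* By the definition of the weights, $E_{\mathcal T}=\sum_TQ_T$, where
$$Q_T(v)=\frac14\sum_{i<j}\cot\theta_k\;d(v_{x_i},v_{x_j})^2 .$$

(a) On $T$, the map $\hat v$ is defined by $\sum\lambda_ia_i=0$, where $a_i=\log_{\hat v(z)}v_{x_i}$. By (F2), $H:=\sum\lambda_iH_{v_{x_i}}\ge I$. By the implicit function theorem, $\hat v$ is smooth on each closed triangle, hence Lipschitz. Differentiating the defining equation and using (3) gives
$$H\,d\hat v=\sum_i d\lambda_i\otimes a_i=LP.$$
Hence $|d\hat v|\le(1+Ch^2)|L|$. By (F1), $|a_i-a_j|\le d(v_{x_i},v_{x_j})$. The cotangents are positive, so (4) gives
$$\tfrac12|T|\,|d\hat v|^2\le(1+Ch^2)\,Q_T(v)\quad\text{at every point of }T.\tag{5}$$
Average over $T$ and sum over the triangles.

(b) Fix $z\in T$. The map $w\circ\exp_z$ sends the segment $[e_i,e_j]$ to a path from $w(x_i)$ to $w(x_j)$ of length $|dw_z(e_i-e_j)|+O(h^2)$. Applying (4) with $a_i=dw_z(e_i)$ gives
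$$Q_T(w)\le\tfrac12|T|\,|dw_z|^2+Ch^3\le|T|\big(\tfrac12|dw_z|^2+Cr\big).$$
Average over $z\in T$ and sum over the triangles. ∎

Let $\sigma(z)=\min_{|\xi|=1}|dw_z(\xi)|$. Since $w$ has nonzero degree, it is onto, so by Sard's theorem it has rank two somewhere. Thus the continuous function $\sigma$ is not identically zero.

**Lemma 5.** *If $u$ is an equivariant Lipschitz map and $f=d(u,w)$, then*
$$E(u)-E(w)\ \ge\ \int_M\Big(\tfrac12|df|^2+\sigma^2\psi(f)\Big).$$

*Proof.* The field $Y=\log_wu$ is a Lipschitz section of $w^*TX$, and $|Y|=f$. By the chain rule and (F2), almost everywhere
$$\nabla Y=A-H_u\,dw,\qquad\text{where }A=(d\log_w)_u\circ du .$$
By (F1), $|A|\le|du|$.

Since $w$ is harmonic, integration by parts gives $\int\langle\nabla Y,dw\rangle=0$. That is, $\int\langle A,dw\rangle=\int\langle H_u\,dw,dw\rangle$. Therefore
$$\begin{aligned}E(u)-E(w)&\ge\frac12\int\big(|A|^2-|dw|^2\big)\\&=\int\Big(\tfrac12|A-dw|^2+\langle A-dw,dw\rangle\Big)\\&=\int\Big(\tfrac12|A-dw|^2+\langle(H_u-I)\,dw,dw\rangle\Big).\end{aligned}$$

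For the first term, $H_u$ is symmetric and fixes $Y$, so
$$f\,df=\langle\nabla Y,Y\rangle=\langle A-dw,Y\rangle.$$
Also $df=0$ almost everywhere on $\{f=0\}$. Hence $|df|\le|A-dw|$ almost everywhere.

For the second term, choose an orthonormal basis $\xi_1,\xi_2$ of $T_zM$ with $dw(\xi_1)\perp Y$. By (F2), $\xi_1$ contributes at least $\sigma^2\psi(f)$ and $\xi_2$ contributes at least $0$. ∎

## 4. Convergence for cotangent weights

**Proof of Theorem 1.** Since $v$ minimizes $E_{\mathcal T}$, Lemmas 4 and 5 give
$$E(w)\le E(\hat v)\le(1+Cr^2)E_{\mathcal T}(v)\le(1+Cr^2)E_{\mathcal T}(w)\le E(w)+C'r .$$
This proves the energy estimates. Lemma 5, with $u=\hat v$, now gives
$$\int|df|^2\le Cr,\qquad\int\sigma^2\psi(f)\le Cr .$$

Put $f_\sigma=\int\sigma^2f\big/\int\sigma^2$. The function $\psi$ is increasing, and it is convex because $\psi''=2\psi/\sinh^2t$. Jensen's inequality gives $\psi(f_\sigma)\le Cr$. Since $\psi(t)\sim t^2/3$ at $0$, it follows that $f_\sigma\le C\sqrt r$.

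Let $\bar f$ be the ordinary mean of $f$. The Poincaré inequality on $M$ gives $\|f-\bar f\|_{L^2}\le C\sqrt r$. By Cauchy–Schwarz, $|f_\sigma-\bar f|\le C\|f-\bar f\|_{L^2}$. Hence $\bar f\le C\sqrt r$, and so $\|f\|_{L^2}\le C\sqrt r$. ∎

**Proof of Corollary 2.** For Theorem A and the convergence of energies, it remains only to show that $r_n\to0$.

Since $\sqrt2<3/2$ and $M$ is compact, there is $s_0>0$ with the following property. Two unit-speed geodesics of $\widetilde M$ leaving a point at an angle at most $\pi/2$ are within distance $3s/2$ at each time $s\le s_0$.

Put $s=\min(r_n/4,s_0)$. A new edge of $\mathcal T_{n+1}$ joins the ends of two half-edges, each of length at most $r_n/2$, which meet at an acute angle.

- If both are longer than $s$, cutting the corner at distance $s$ shows that the new edge has length at most $r_n-s/2$.
- Otherwise its length is at most $r_n/2+s\le r_n-s/2$.

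The half-edges satisfy the same bound, so $r_{n+1}\le r_n-s/2$. Hence $r_n\to0$, and $r_{n+1}\le\frac78r_n$ for large $n$. **This proves Theorem A.**

For uniform convergence, let $\ell_n$ be the shortest edge length of $\mathcal T_n$. Every edge of $\mathcal T_{n+1}$ belongs to a triangle that has half of an old edge as a side. The sides of a small triangle are comparable, so $\ell_{n+1}\ge\kappa\ell_n$ for large $n$, with a fixed $\kappa\in(0,1)$.

Put $f_n=d(\hat v_n,w)$. Since $Q_T(v_n)\le E_{\mathcal T_n}(v_n)\le C$, inequality (5) gives
$$|df_n|\le|d\hat v_n|+|dw|\le C/\ell_n.$$
So for $p>2$, Theorem 1 gives
$$\int|df_n|^p\le C\ell_n^{2-p}r_n\le C\big(\tfrac78\kappa^{2-p}\big)^n .$$
This tends to $0$ if $p$ is close enough to $2$. Morrey's inequality $\|f_n\|_{L^\infty}\le C_p(\|f_n\|_{L^2}+\|df_n\|_{L^p})$ finishes the proof. ∎

In particular, $\sum_x\mu_x\,d((v_n)_x,w(x))^2\to0$ for the area vertex weights. So convergence also holds in the discrete $L^2$ distance.

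## 5. General weights: proof of Theorem 3

This section is independent of §§3–4. Steps 1 and 2 follow the approach of [GLM]. Step 3 replaces its treatment of the borderline case.

Drop the index $n$, and put
$$w_x=w(x),\qquad f_x=d(v_x,w_x),\qquad \|f\|^2=\sum_x\mu_xf_x^2.$$
Let $z$ lie in a simplex with vertices $x_i$. All the $v_{x_i}$ lie in the closed ball of radius $\max_if_{x_i}+Cr$ about $w(z)$, so $\hat v(z)$ does too. Squaring and integrating gives
$$\|d(\hat v,w)\|_{L^2}\le C(\|f\|+r).\tag{6}$$
It remains to bound $\|f\|$.

The gradient of $E_{\mathcal T}$ at a discrete map $u$ is $-\tau(u)$, where
$$\tau(u)_x=\frac1{\mu_x}\sum_{y\sim x}\omega_{xy}\log_{u_x}u_y .$$
Thus $\tau(v)=0$. Put $t_x=|\tau(w)_x|$ and $S=\sum_x\mu_xt_xf_x$.

**Step 1: Taylor expansion.** For $x\in V^k$, expand $F=\log_{w_x}\circ\,w\circ\exp_x$ to third order at $0$. Powers of linear forms span the homogeneous polynomials. So by (1), the Taylor polynomial contributes $\Delta F(0)+O(r^{2-k})$ to $\tau(w)_x$. Here $\Delta F(0)$ is the tension field of $w$ at $x$, which vanishes. The remainder contributes at most
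$$\frac{Cr^2}{\mu_x}\sum_{y\sim x}\omega_{xy}|\log_xy|^2\le C'r^2,$$
again by (1). Hence $t_x\le Cr^{2-k}$ on $V^k$. Since $\mu(V^k)=O(r^k)$,
$$\sum_x\mu_xt_x\le Cr^2,\qquad\|t\|\le Cr.\tag{7}$$

**Step 2: strong convexity.** Integrate the Hessian bound along the geodesic from $v$ to $(w_x)$ in the space of discrete maps. The derivative of $E_{\mathcal T}$ is $0$ at the start and at most $S$ at the end. Hence
$$\alpha\|f\|^2\le S.\tag{8}$$
By (7), $S\le Cr\|f\|$, so $\|f\|\le Cr/\alpha$. With (6), this proves the first assertion.

**Step 3: surfaces.** Assume that $m=2$ and that the ratios of edge weights are bounded. The surface $M$ is not a sphere, since otherwise every constant map would minimize $E_{\mathcal T}$, contradicting strong convexity. So the estimates of §2 for triangles with angles bounded below apply.

First we bound the weights from below. For large $n$ there is a vertex $x\in V^0$. There (1) gives $\sum_y\omega_{xy}|\log_xy|^2\ge\mu_x$. On the other hand $\sum_y|\log_xy|^2\le C\mu_x$, because each triangle has area comparable to $h^2$. So some edge weight is bounded below, and by the ratio bound
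$$\omega_{xy}\ge1/C\quad\text{for all edges}.\tag{9}$$

Next, let $x$ be a vertex with $f_x>0$. The gradient of $d$ at $(v_x,w_x)$ is a pair of unit vectors $(\xi,\eta)$. By (F3),
$$f_y-f_x\ge\langle\xi,\log_{v_x}v_y\rangle+\langle\eta,\log_{w_x}w_y\rangle .$$
Multiply by $\omega_{xy}f_x$ and sum over $y\sim x$. Since $\tau(v)=0$,
$$\sum_{y\sim x}\omega_{xy}f_x(f_x-f_y)\le\mu_xt_xf_x .$$
This also holds when $f_x=0$. Summing over $x$ gives
$$\sum_{\text{edges }xy}\omega_{xy}(f_x-f_y)^2\le S.\tag{10}$$

Define a Lipschitz function $g$ on $M$ by $g=\sum\lambda_if_{x_i}$ on each triangle. Its mean $\bar g$ satisfies $0\le\bar g\le C\|f\|$. Let $o_T$ be the oscillation of $f$ on the vertices of $T$. On $T$ we have $|dg|\le Co_T/h$ and $|g-f_{x_i}|\le o_T$. The Poincaré inequality on $M$, followed by (9) and (10), gives
$$\|f-\bar g\|^2\le C\int_M(g-\bar g)^2+C\sum_T|T|\,o_T^2\le C'\sum_To_T^2\le C''S .$$

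Finally, by (7) and (8),
$$S=\sum_x\mu_xt_x(f_x-\bar g)+\bar g\sum_x\mu_xt_x\le Cr\sqrt S+Cr^2\sqrt{S/\alpha}.$$
Hence
$$\|f\|\le\sqrt{S/\alpha}\le C\big(r/\sqrt\alpha+r^2/\alpha\big).$$
With (6), this proves the second assertion. ∎

If $\alpha_n=\Omega(r^c)$, the first bound of Theorem 3 tends to zero for $c<1$ and the second for $c<2$. **This proves Theorem B.**
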